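# Heat flow preserves plurisubharmonicity: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Tam proved that on a complete Kähler manifold with nonnegative bisectional curvature, the heat flow turns a continuous plurisubharmonic function of Gaussian growth into smooth plurisubharmonic functions whose complex Hessians have parallel kernels. We give a short proof. Instead of estimating the Hessian of the solution, we evolve a compactly supported test form. The proof needs no pointwise heat kernel bounds, no smoothing of the initial function and no barriers at infinity. It also gives the sharp time interval and weakens the curvature hypothesis.

## 1. Statement and previous work

Let $M$ be a connected complete Kähler manifold of complex dimension $m$. Let $r$ be the distance from a fixed point, and put $B_R=\{r<R\}$. We write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta=-(d+d^*)^2$. On functions, $\Delta$ is the Laplace–Beltrami operator, and $H$ denotes its heat kernel. (Ni and Tam use $\Delta/2$, which only rescales time.)

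We assume:

- **(a)** The orthogonal bisectional curvature is nonnegative: $R(X,\bar X,Y,\bar Y)\ge0$ for orthogonal $X,Y\in T^{1,0}M$.
- **(b)** $\operatorname{Vol}B_R\le e^{o(R^2)}$ as $R\to\infty$.

Both hold if the bisectional curvature is nonnegative, (b) by Bishop's volume comparison.

**Theorem.** *Assume* (a) *and* (b). *Let $u$ be a continuous plurisubharmonic function with $|u|\le Ce^{ar^2}$, where $a,C>0$. Put $T=1/(4a)$. Then*
$$v(x,t)=\int_M H(x,y,t)\,u(y)\,dy$$
*is a smooth solution of the heat equation on $M\times(0,T)$, and $v(\cdot,t)\to u$ locally uniformly as $t\to0$. For every $t\in(0,T)$:*

1. *$v(\cdot,t)$ is plurisubharmonic.*
2. *The null spaces of $dd^cv(\cdot,t)$ form a smooth subbundle of $T^{1,0}M$ that is invariant under parallel translation.*
3. *If the orthogonal bisectional curvature is positive at some point and $u$ is not pluriharmonic, then $v(\cdot,t)$ is strictly plurisubharmonic.*

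This contains the main theorem of Ni and Tam [NT1, Theorem 0.1, restated as Theorem 3.1], from which they derive their Liouville, splitting and structure theorems. They assume nonnegative bisectional curvature. They obtain part 1 for $t\le T_0(a)$, and parts 2 and 3 for $t$ less than an unspecified $T_1<T_0$.

Part 3 as printed in the arXiv version of [NT1] does not exclude pluriharmonic $u$. The exclusion is necessary: for every such $u$, a constant for example, part 1 applied to $\pm u$ gives $dd^cv=0$.

### Previous proofs

Ni and Tam first treated smooth $u$ with a pointwise growth bound on $\Delta u$ [NT0]. The general proof in [NT1] has three stages.

- Approximate $u$ by smooth, almost plurisubharmonic functions, using a theorem of Greene and Wu.
- Prove integral bounds for the Hessians of the approximations and of their heat evolutions.
- Prove a tensor maximum principle under these bounds, using barriers built from annular pieces of the initial Hessian.

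These stages rely on the Li–Yau heat kernel bounds, estimates for the Poisson equation and the Karp–Li maximum principle.

Ni and Niu [NN2, §2] showed that the same argument works under (a) and $\mathrm{Ric}\ge0$. They also observed that parallelism of the kernel follows from the Bony–Brendle–Schoen strong maximum principle. Liu [L1, §3] adapted the Ni–Tam argument to negative curvature lower bounds. The Hodge heat flow of forms is studied further in [NN1, NT2].

The Liouville theorem of [NT1] now has a short independent proof through Liu's three-circle theorem [L2], but that argument does not give the heat flow theorem. Recent work such as [DPS, LN] quotes the heat flow results from [NT1]. I know of no proof of part 1 in this generality other than the one outlined above.

### What is new

The new step is to prove part 1 by duality. If $P_t=e^{t\Delta}$ and $\varphi\ge0$ is a compactly supported $(1,1)$-form, then formally
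$$\int_M\langle dd^cP_tu,\varphi\rangle=\int_M\langle dd^cu,P_t\varphi\rangle\ge0 .$$
The form $P_t\varphi$ is smooth and square integrable, so an elementary energy inequality shows that it is nonnegative. Its Gaussian decay in $L^2$, which holds on every complete manifold, justifies the integration by parts. Only the sign of $dd^cu$ is used, and $dd^cv$ is never estimated. This replaces all three stages above.

The statement also improves in two ways.

- All conclusions hold up to $T=1/(4a)$. This is sharp, since for $u=e^{a|z|^2}$ on $\mathbb C^m$ the integral defining $v$ diverges at $t=T$.
- The hypothesis $\mathrm{Ric}\ge0$ is replaced by (b). For example, the theorem covers the product of the sphere of curvature $1$ with the hyperbolic plane of curvature $-1$.

The ingredients are classical. Lemma 1 is Gaffney's estimate, and its use here is modelled on proofs of conservation of heat [Ga, Da]; see [Ma] for forms. Lemma 3 puts the curvature computations of [NT1, §2] into one statement, in the spirit of Hamilton's convexity principle [Ha]. The deduction of parts 2 and 3 from part 1 follows Hamilton's argument [Ha, Lemma 8.2], as does [NT1]. All of these are proved below, and no result of [NT1] is used.

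## 2. Standard facts

A *test form* is a smooth, compactly supported real form. We write $\|\cdot\|$ for the $L^2$ norm, and we identify real $(1,1)$-forms with Hermitian forms on $T^{1,0}M$. By completeness there are test functions $0\le\chi_1\le\chi_2\le\dots\le1$ with $\chi_j=1$ on $B_j$ and $\sup|d\chi_j|\to0$.

**The heat semigroup.** On any complete Riemannian manifold, $D=d+d^*$ and its powers are essentially self-adjoint on test forms [Ch]. So $P_t=e^{-tD^2}$ is a self-adjoint contraction of $L^2$ that commutes with $D$. On functions it is given by the kernel $H>0$. For a test form $\alpha$ we write
$$\alpha_t=P_t\alpha .$$
By elliptic regularity, this is a smooth solution of $\partial_t\alpha_t=\Delta\alpha_t$ on $M\times[0,\infty)$.

Since $M$ is Kähler, $\Delta$ preserves bidegree and commutes with the Hodge star. Hence so does $P_t$. Comparing bidegrees in $DP_t=P_tD$ gives
$$d\alpha_t=(d\alpha)_t,\qquad d^c\alpha_t=(d^c\alpha)_t .\tag{1}$$

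**The Bochner–Kodaira formula** (see [NN1, Lemma 2.1]). Let $\eta$ be a smooth real $(1,1)$-form with $\partial_t\eta=\Delta\eta$. At a given point, let $e_1,\dots,e_m$ be a unitary eigenbasis of $\eta$ with eigenvalues $\lambda_1\le\dots\le\lambda_m$. Put $R_{pq}=R(e_p,\bar e_p,e_q,\bar e_q)=R_{qp}$. Then
$$(\partial_t\eta-\operatorname{tr}\nabla^2\eta)(e_p,e_p)=2\sum_{q\ne p}R_{pq}(\lambda_q-\lambda_p).\tag{2}$$

**Local scalar theory.** We use three textbook facts; see [Gr] for the parabolic background.

- *Caccioppoli's inequality.* A continuous subharmonic function $w\ge0$ lies in $W^{1,2}_{\rm loc}$, and $\int\zeta^2|dw|^2\le4\int w^2|d\zeta|^2$ for every compactly supported Lipschitz $\zeta$.
- *Interior regularity.* Weak solutions of the heat equation are smooth. If a sequence of them converges in $L^1_{\rm loc}$, it converges in $C^\infty_{\rm loc}$.
- *The strong minimum principle.* If a locally Lipschitz weak supersolution $f\ge0$ of the heat equation on $M\times(0,T)$ vanishes at $(x_0,t_0)$, then it vanishes on $M\times(0,t_0]$. Indeed, let $\Omega\ni x_0$ be any bounded connected smooth domain. Comparison gives $f(x_0,t_0)\ge\int_\Omega H_\Omega(x_0,y,t_0-s)f(y,s)\,dy$ for $0<s<t_0$, and the Dirichlet heat kernel $H_\Omega$ is positive.

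## 3. Decay of evolved test forms

This section does not use (a).

**Lemma 1** (Gaffney). *Let $\alpha$ be a test form, and let $E_\rho$ be the set of points at distance at least $\rho>0$ from its support. Then for $t>0$,*
$$\|\alpha_t\|_{L^2(E_\rho)}\le e^{-\rho^2/(4t)}\|\alpha\| .$$

*Proof.* Let $c>0$ and $\xi=c\min\{\rho,\operatorname{dist}(\cdot,\operatorname{supp}\alpha)\}$. This function is bounded and $c$-Lipschitz, so multiplication by $e^{2\xi}$ preserves the domain of $D$. Therefore
$$\frac{d}{dt}\|e^\xi\alpha_t\|^2=-2\big(D\alpha_t,D(e^{2\xi}\alpha_t)\big)\le-2\|e^\xi D\alpha_t\|^2+4c\,\|e^\xi D\alpha_t\|\,\|e^\xi\alpha_t\|\le2c^2\|e^\xi\alpha_t\|^2 .$$
Hence $e^{c\rho}\|\alpha_t\|_{L^2(E_\rho)}\le e^{c^2t}\|\alpha\|$. Take $c=\rho/(2t)$. ∎

**Lemma 2.** *For every test form $\alpha$ and every $\tau\in(0,T)$,*
$$\sup_{0<t\le\tau}\int_M(|u|+|du|)\,|\alpha_t|<\infty .$$

*Proof.* The function $u+Ce^{a(j+3)^2}$ is nonnegative and subharmonic on $B_{j+3}$. Apply Caccioppoli's inequality to it, with a $1$-Lipschitz cutoff equal to $1$ on $B_{j+1}$ and $0$ outside $B_{j+2}$. With (b), this gives
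$$\big\||u|+|du|\big\|_{L^2(B_{j+1})}\le e^{aj^2+o(j^2)} .$$
By Lemma 1, uniformly for $t\le\tau$,
$$\|\alpha_t\|_{L^2(M\setminus B_j)}\le e^{-j^2/(4\tau)+o(j^2)} .$$
Apply Cauchy–Schwarz on each annulus $B_{j+1}\setminus B_j$ and sum over $j$. The series converges because $a<1/(4\tau)$. ∎

**Existence and initial value of $v$.** Let $w$ be the positive or the negative part of $u$, and put $w_j=P_t(\chi_jw)$. These solutions are continuous up to $t=0$, and they increase pointwise to $\int H(\cdot,y,t)w(y)\,dy$.

For a test function $h\ge0$ we have $\int hw_j\le\int|u|h_t$. So by Lemma 2 the sequence $w_j$ converges in $L^1_{\rm loc}(M\times[0,T))$.

For $j\ge k$, the function $w_j-w_k$, extended by zero to $t<0$, is a weak solution on $B_k\times(-\infty,T)$. By interior regularity it converges in $C^\infty_{\rm loc}$ there as $j\to\infty$. Since $k$ is arbitrary, the integral defining $v$ converges absolutely, and $v$ is a smooth solution that extends continuously to $t=0$ with value $u$.

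## 4. Positivity of evolved test forms

**Lemma 3.** *Let $F$ be a convex function on the Hermitian $m\times m$ matrices that is invariant under unitary conjugation. Let $\eta$ be a smooth real $(1,1)$-form with $\partial_t\eta=\Delta\eta$. Then the locally Lipschitz function $F(\eta)$ satisfies $(\partial_t-\Delta)F(\eta)\le0$ weakly.*

*Proof.* Convolution with radial mollifiers approximates $F$ locally uniformly and preserves convexity and invariance. So we may assume that $F$ is smooth.

At a given point and time, choose a unitary eigenbasis of $\eta$ and extend it by parallel translation along radial geodesics. In this frame $\eta$ is a matrix-valued function $A$. At the chosen point, $\operatorname{tr}\nabla^2\eta$ has matrix $\Delta A$, computed entrywise.

At that point $A$ is fixed by conjugation with diagonal unitary matrices, and hence so is the gradient $F'(A)$. Thus $F'(A)$ is diagonal, with entries $f_1,\dots,f_m$, say. Let $A'$ be obtained from $A$ by exchanging $\lambda_p$ and $\lambda_q$. Invariance and convexity give
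$$0=F(A')-F(A)\ge\langle F'(A),A'-A\rangle=-(f_p-f_q)(\lambda_p-\lambda_q).$$
Now the chain rule in normal coordinates, (2) and (a) give
$$(\partial_t-\Delta)F(A)=-\sum_iF''(A)(\partial_iA,\partial_iA)-2\sum_{p<q}R_{pq}(f_p-f_q)(\lambda_p-\lambda_q)\le0 .\qquad∎$$

**Lemma 4.** *If $\varphi\ge0$ is a test form of type $(1,1)$, then $\varphi_t\ge0$ for all $t>0$.*

*Proof.* By Lemma 3, $f=\max\{0,-\lambda_1(\varphi_t)\}$ is a weak subsolution. It vanishes at $t=0$, and $\|f(\cdot,t)\|\le\|\varphi_t\|\le\|\varphi\|$. Test the inequality $(\partial_t-\Delta)f\le0$ against $\chi_j^2f$, using
$$\langle df,d(\chi_j^2f)\rangle=|d(\chi_jf)|^2-f^2|d\chi_j|^2 .$$
This gives
$$\int_M\chi_j^2f(\cdot,t)^2\le2\int_0^t\!\!\int_Mf^2|d\chi_j|^2\le2t\,\|\varphi\|^2\sup|d\chi_j|^2 .$$
Letting $j\to\infty$ shows that $f=0$. ∎

## 5. Proof of the theorem

### Part 1

Recall that a continuous function $w$ is plurisubharmonic if and only if $dd^cw\ge0$ as a current. This means that $\int w\,dd^c(*\varphi)\ge0$ for every test form $\varphi\ge0$ of type $(1,1)$.

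Fix such a $\varphi$ and a time $t\in(0,T)$, and put $\psi=*\varphi$. By Lemma 4, $\chi_j\psi_t=*(\chi_j\varphi_t)$ is the star of a nonnegative test form. We have
$$dd^c(\chi_j\psi_t)=\chi_j\,dd^c\psi_t+d\chi_j\wedge d^c\psi_t+d(d^c\chi_j\wedge\psi_t).$$
Since $u$ is plurisubharmonic and lies in $W^{1,2}_{\rm loc}$, it follows that
$$0\le\int u\,dd^c(\chi_j\psi_t)=\int\chi_ju\,dd^c\psi_t+\int u\,d\chi_j\wedge d^c\psi_t-\int du\wedge d^c\chi_j\wedge\psi_t .\tag{3}$$

By (1), each of $\psi_t$, $d^c\psi_t$ and $dd^c\psi_t$ is the evolution of a test form, so Lemma 2 applies to all three. As $j\to\infty$, the last two integrals in (3) tend to zero because $\sup|d\chi_j|\to0$. The remaining one converges by dominated convergence. Thus
$$0\le\int u\,P_t(dd^c\psi)=\int v(\cdot,t)\,dd^c\psi .$$
For the last equality, write $dd^c\psi=h\,d\mathrm{vol}$, and use the symmetry of $H$ and Fubini's theorem. Absolute convergence follows from Lemma 2, applied to a test function that dominates $|h|$. So $v(\cdot,t)$ is plurisubharmonic. ∎

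### Part 2

The form $\eta=dd^cv$ is nonnegative by part 1. It solves $\partial_t\eta=\Delta\eta$, because $\Delta$ commutes with $dd^c$.

The sum $\sigma_k=\lambda_1+\dots+\lambda_k$ is the minimum of the traces of $\eta$ on $k$-dimensional subspaces, so it is a concave invariant function of $\eta$. By Lemma 3 it is a nonnegative weak supersolution. The strong minimum principle gives
$$\sigma_k(x_0,t_0)=0\quad\Longrightarrow\quad\sigma_k\equiv0\ \text{ on }M\times(0,t_0].\tag{4}$$

Fix $t_0\in(0,T)$. Since $\sigma_k=0$ exactly where $\dim\ker\eta\ge k$, the spaces $K=\ker\eta(\cdot,t_0)$ have constant dimension. They therefore form a smooth subbundle.

If $K=0$, there is nothing more to prove. Otherwise let $X$ be a local unit section of $K$, independent of $t$. The nonnegative function $\eta(X,X)$ vanishes at the interior time $t_0$, so $(\partial_t\eta)(X,X)=0$ at that time.

At time $t_0$, let $\nabla_i$ denote differentiation along a real orthonormal frame that is geodesic at the point under consideration. Differentiating $\eta(X,\cdot)=0$ once gives $(\nabla_i\eta)(X,\cdot)=-\eta(\nabla_iX,\cdot)$. Differentiating again and evaluating on $X$ gives
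$$(\nabla_i\nabla_i\eta)(X,X)=-2(\nabla_i\eta)(\nabla_iX,X)=2\,\eta(\nabla_iX,\nabla_iX).$$
So (2), with $e_1=X$ and $\lambda_1=0$, becomes
$$\sum_i\eta(\nabla_iX,\nabla_iX)+\sum_{q>1}R_{1q}\lambda_q=0 .\tag{5}$$
Every term is nonnegative, so every term vanishes. As $\eta\ge0$, this forces $\nabla_iX\in K$ for all $i$. Hence $K$ is invariant under parallel translation. ∎

### Part 3

Let the orthogonal bisectional curvature be positive at $x_0$. Suppose that $v(\cdot,t_0)$ is not strictly plurisubharmonic for some $t_0\in(0,T)$. By part 2, $K$ is nonzero at $x_0$.

At that point $R_{1q}>0$ for $q>1$, so (5) forces all the eigenvalues of $\eta(x_0,t_0)$ to vanish. By (4) with $k=m$, we get $dd^cv=0$ on $M\times(0,t_0]$. Letting $t\to0$ gives $dd^cu=0$, so $u$ is pluriharmonic. ∎
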